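\documentclass[11pt]{article}
\usepackage[total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CLA}{Claim}[section]
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}

\title{Critical vertex-splittings below one quarter of the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected $\Delta$-regular Class 1 graph of order $n$, and let $G^*$ arise from $G$ by splitting a vertex into two adjacent vertices. The vertex-splitting conjecture of Hilton and Zhao predicts that $G^*$ is $\Delta$-critical when $\Delta>n/3$. Cao, Chen and Shan proved this for $\Delta\ge 3n/4$, and Chen, Folz and Shan recently proved it for large $n$ and $\Delta\ge 2\lfloor n/8\rfloor$. We show that for large $n$ the condition $\Delta\ge 2\lfloor n/10\rfloor$ suffices for every splitting other than the subdivision of an edge. This bound is best possible for every large even $n$. We also determine all non-critical edges of $G^*$, for every splitting when $\Delta\ge n/5+C$, and for splittings other than subdivisions when $\Delta\ge n/6+C$, where $C$ is an absolute constant. All such edges come from the Wagner graph, and neither fraction can be lowered.
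\end{abstract}

\section{Introduction}

Graphs are finite and simple. Multigraphs may have parallel edges, and have no loops unless we say so. We write $[p,q]$ for $\{p,p+1,\dots,q\}$. An \emph{edge $k$-coloring} assigns colors from $[1,k]$ to the edges so that adjacent edges get different colors. A graph of maximum degree $\Delta$ is \emph{Class 1} if it has an edge $\Delta$-coloring, and \emph{Class 2} otherwise. An edge of a Class 2 graph is \emph{critical} if its deletion leaves an edge $\Delta$-colorable graph. A connected Class 2 graph is \emph{$\Delta$-critical} if all its edges are critical.

Let $v$ be a vertex of a graph $G$, and partition the edges at $v$ into nonempty sets $A$ and $B$. The corresponding \emph{vertex-splitting} replaces $v$ by two adjacent vertices $a$ and $b$, which take over the edges of $A$ and of $B$, respectively. We denote the new graph by $G^*$. As in~\cite{QTG}, the splitting is \emph{extreme} if $\min\{|A|,|B|\}=1$, so that it just subdivides an edge, and \emph{non-extreme} otherwise.

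Suppose that $G$ is connected, $\Delta$-regular and Class 1, and has order $n$. Then $n$ is even, and $G^*$ has $n+1$ vertices and $\Delta n/2+1$ edges, so $G^*$ is Class 2. In 1997, Hilton and Zhao~\cite{HZ} conjectured that $G^*$ is $\Delta$-critical whenever $\Delta>n/3$ (vertex-splitting conjecture). One small exception has to be excluded, namely the Wagner graph with a chord subdivided; see~\cite{QTG}. The \emph{Wagner graph} is the cycle $01\cdots7$ together with the chords $04,15,26,37$.

Hilton and Zhao settled the case where $\Delta$ is at least about $0.82n$, and Song~\cite{Song} treated non-extreme splittings with $\Delta\ge n/2$. Cao, Chen and Shan~\cite{CCS} proved the conjecture for $\Delta\ge 3n/4$. Chen and Cao~\cite{CC} and Qi and Feng~\cite{QF} lowered this to about $2n/3$, and Qi, Tian and Gutin~\cite{QTG} went further for triangle-free graphs. For large $n$, the strongest result is due to Chen, Folz and Shan~\cite[Corollary 1.5]{CFS}. They proved a sharp form of the overfull conjecture and deduced that $G^*$ is $\Delta$-critical when $\Delta\ge 2\lfloor n/8\rfloor$. We show that only subdivisions need so large a degree, and we find the exact bound for all other splittings.

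\begin{THM}\label{thm:main}
There is an integer $n_0$ with the following property. If $G$ is a connected $\Delta$-regular Class 1 graph of order $n\ge n_0$ and $\Delta\ge 2\lfloor n/10\rfloor$, then every non-extreme vertex-splitting of $G$ gives a $\Delta$-critical graph.

For every even $n$ and every $\Delta$ with $4\le\Delta<2\lfloor n/10\rfloor$, this conclusion fails for some connected $\Delta$-regular Class 1 graph of order $n$.
\end{THM}

We derive Theorem~\ref{thm:main} from a description of the non-critical edges that holds in a wider range and covers subdivisions too. A \emph{Wagner partition} for an edge $e$ of $G^*$ is a partition of $V(G^*)$ into nine sets $V_0,\dots,V_7,V_*$ of odd size such that, with indices modulo 8:
\begin{enumerate}[(W1)]
\item $V_*$ contains all vertices of degree less than $\Delta$, and exactly $\Delta$ edges leave each of $V_0,\dots,V_7$;
\item apart from edges between consecutive parts $V_i$ and $V_{i+1}$, exactly five edges join different parts: $e$ joins $V_0$ to $V_4$, and there is one edge for each of the pairs $(V_1,V_5)$, $(V_3,V_7)$, $(V_2,V_*)$, $(V_6,V_*)$.
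\end{enumerate}

\begin{THM}\label{thm:structure}
There is a constant $C$ with the following property. Let $G^*$ arise by a vertex-splitting from a connected $\Delta$-regular Class 1 graph $G$ of order $n$. Suppose that $\Delta\ge n/5+C$, or that the splitting is non-extreme and $\Delta\ge n/6+C$. Then an edge $e$ of $G^*$ is non-critical if and only if there is a Wagner partition for $e$.
\end{THM}

For example, if $G$ is also 3-edge-connected and $\Delta\ge n/6+C$, then all its non-extreme splittings are $\Delta$-critical. We will see that Theorem~\ref{thm:structure} contains the bound $2\lfloor n/8\rfloor$, and that the fractions $1/5$ and $1/6$ in it are best possible. Both theorems concern large graphs only. They do not settle the vertex-splitting conjecture for the remaining small orders.

The bound $2\lfloor n/10\rfloor$ also occurs in~\cite[Theorem 1.3]{CFS}, on 1-factorizations of regular graphs. That theorem does not apply to the non-regular graph $G^*-e$, which can be Class 2 in this range if the splitting is extreme.

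We follow the general plan of~\cite{CFS}: color the edges outside a few dense subgraphs first, and then extend the coloring by the palette theorem of that paper. Our work lies in the first stage, which we reduce to a question about cubic multigraphs with at most twelve vertices. Passing from a chain of circuits to a cubic graph is an idea of Alspach, Goddyn and Zhang~\cite{AGZ}, and the reduced problem is related to compatible circuit decompositions~\cite{FZ,FF}.

Section 2 collects terminology and the results that we quote. Section 3 states three lemmas and deduces both theorems from them. Section 4 proves the three lemmas.

\section{Definitions and Preliminary Results}

For an edge set $Y$, let $V(Y)$ be the set of its ends and $d_Y(u)$ the number of its edges at $u$. A color is \emph{missing} at $u$ if no edge at $u$ has it. To \emph{insert a digon} in an edge is to replace the edge by a path of length three whose middle edge is doubled. In a cubic multigraph, neither inserting a digon nor replacing a vertex by a triangle affects edge 3-colorability or the existence of a bridge.

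\begin{LEM}\label{lem:cubic}
A connected bridgeless cubic multigraph with at most twelve vertices and no edge 3-coloring is the Petersen graph, or arises from it by replacing one vertex by a triangle or by inserting one digon.
\end{LEM}

For simple graphs this is classical; see the catalogue~\cite{BCCS}. The multigraph case follows by removing digons one at a time.

\subsection{Pieces}

A \emph{piece} of $G$ is either an induced subgraph, called \emph{ordinary}, or the \emph{bipartite} subgraph $G[X,X']$ formed by all edges between two disjoint sets. An ordinary piece has one \emph{side}, its vertex set. A bipartite piece has the two sides $X$ and $X'$. In an ordinary piece every pair of vertices, equal or not, is \emph{admissible}. In a bipartite piece the pairs from opposite sides are admissible.

The following is the part that we need of a theorem of K\"uhn, Lo, Osthus and Staden.

\begin{THM}[{\cite[Theorem 3.1]{KLOS}}]\label{thm:klos}
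Let $\tau=10^{-3}$ and let $\phi:(0,1)\to(0,\tau)$ be non-decreasing. There is $n'$ such that for every $\Delta$-regular graph $G$ of order $n$ with $n'\le n\le6\Delta$, there are numbers $1/n'\le\zeta\le\nu\le\tau$ with $\zeta\le\phi(\nu)$, and pieces whose sides partition $V(G)$, satisfying the following.
\begin{enumerate}[(a)]
\item There are at most six sides, and at most $6\zeta n^2$ edges lie in no piece.
\item Every piece $H$ has a side $X$ such that, for each $S\subseteq X$ with $\tau|X|\le|S|\le(1-\tau)|X|$, at least $|S|+\nu|V(H)|$ vertices are joined in $H$ to at least $\nu|V(H)|$ vertices of $S$.
\end{enumerate}
\end{THM}

We use it through the next lemma, which for $n\le5\Delta+8$ is contained in~\cite[Lemma 2.1]{CFS}.

\begin{LEM}\label{lem:pieces}
Let $\rho(\kappa,\ell)>0$ be given for all $\kappa>0$ and all odd $\ell\ge3$. There is a finite list of pairs $(\kappa,\ell)$ such that the following holds for large $n$. If $G$ is $\Delta$-regular of order $n\le6\Delta$, then for some listed pair and $\rho=\rho(\kappa,\ell)$, there are vertex-disjoint pieces with at most six sides in total that cover all but at most $\rho n$ vertices. Each piece has minimum degree at least $\Delta-\rho n$ and contains at least $\kappa n^{\ell-1}$ walks of length $\ell$ between any admissible pair.
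\end{LEM}

\begin{proof}
Put $\ell_j=20j+5$ and $\kappa_j=j^{-2(\ell_j-1)}$. Choose $\phi$ so that $13\sqrt{\phi(\nu)}\le\min\{j^{-2},\rho(\kappa_j,\ell_j)\}$ for $j=\lceil1/\nu\rceil$. Apply Theorem~\ref{thm:klos} and decrease $\nu$ to $1/j$. Note that $j$ is bounded. Delete the at most $12\sqrt\zeta n$ vertices that have more than $\sqrt\zeta n$ edges outside their piece. Each remaining piece $H$ has minimum degree at least $\Delta-13\sqrt\zeta n\ge n/7$.

For a subset $S$ of a side of $H$, let $S^+$ consist of the vertices joined in $H$ to at least $\nu^2n$ vertices of $S$. Counting the edges at $S$ gives $|S^+|\ge|S|-12\nu^2n$. Suppose that $S$ lies in the side $X$ from (b) and $|S|\ge\tau n$. If $|X\setminus S|\ge\tau n$, then (b) gives $|S^+|\ge|S|+\nu n/8$. Otherwise $S^+$ is a whole side of $H$, and so are all further iterates.

Start with $S_1=N_H(u)$ and put $S_{i+1}=S_i^+$. Until a whole side is reached, every two steps gain at least $\nu n/10$ vertices. So $S_{\ell_j}$ contains every vertex admissible with $u$. By induction, each vertex of $S_i$ ends at least $(\nu^2n)^{i-1}$ walks of length $i$ from $u$.
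\end{proof}

We also use the palette theorem of Chen, Folz and Shan.

\begin{THM}[{\cite[Theorem 2.3]{CFS}}]\label{thm:palette}
For every $\kappa>0$ and odd $\ell\ge3$ there are $\eta=\eta(\kappa,\ell)>0$ and $p_0$ such that the following holds. Let $H$ be an ordinary or bipartite piece whose largest side has $p\ge p_0$ vertices, and let $\mathcal P(u)\subseteq[1,\Delta]$ for $u\in V(H)$. Suppose that
\begin{enumerate}[(a)]
\item every admissible pair is joined in $H$ by at least $\kappa p^{\ell-1}$ walks of length $\ell$;
\item $|\mathcal P(u)|=d_H(u)\ge\Delta-\eta p$ for every $u$;
\item each color is absent from at most $\eta p$ of the sets $\mathcal P(u)$ on each side;
\item each color lies in an even number of these sets if $H$ is ordinary, and in equally many on the two sides if $H$ is bipartite.
\end{enumerate}
Then $H$ has an edge $\Delta$-coloring in which the set of colors at each vertex $u$ is $\mathcal P(u)$.
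\end{THM}

\subsection{Charges and circuits}

A \emph{charging} of a multigraph is a partition of its vertices into \emph{clusters}, each declared \emph{plain} or \emph{signed}, where each signed cluster is divided into a positive and a negative \emph{half}, not necessarily of equal size. A plain cluster has \emph{weight} 1 and a signed cluster has weight 2. The weight of the charging is the sum of these weights.

Form the direct sum of one copy of $\mathbb Z_2$ for each plain cluster and one copy of $\mathbb Z$ for each signed cluster. The \emph{charge} of a vertex is the element $1$ in the summand of its cluster, or $-1$ if the vertex is in a negative half. Thus the weight of a cluster is the number of charges possible in it.

Each edge consists of two \emph{half-edges}, which carry the charges of their ends. A set of vertices, half-edges or edges is \emph{neutral} if its charges sum to zero. A set of half-edges is \emph{proper} if no two of them are at the same vertex.

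A \emph{passage} is a neutral pair of half-edges; it lies in one cluster. Given disjoint passages in a matching, we link the edges through them, and so arrange the matching into open and closed \emph{trails}. Closed trails are neutral. Moreover:
\begin{equation}\label{eq:segment}
\parbox{0.85\textwidth}{if two edges of a trail start at vertices of equal charge, then the edges from the first up to, but excluding, the second form a neutral set.}
\end{equation}

A \emph{circuit} is a minimal nonempty neutral matching. Every neutral matching is a disjoint union of circuits. However the half-edges of a circuit $D$ are divided into passages, they form a single closed trail. By~\eqref{eq:segment}, the number $p(D,N)$ of passages of $D$ in a cluster $N$ is at most the weight of $N$. Two circuits are \emph{adjacent} if they meet a common cluster, and a family of circuits is \emph{connected} if it is connected under this relation.

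\subsection{Solutions}

Let $\Gamma$ be a charged multigraph. Fix a vertex $v$, a nonempty set $A$ of edges at $v$, and an edge $e$ not at $v$. A \emph{solution} of a set $F\subseteq E(\Gamma)$ is a partition of its half-edges into proper neutral \emph{classes} such that, for some $f\in A$:
\begin{enumerate}[(S1)]
\item two \emph{special} classes each contain one half of $e$, one half of $f$, and no half of another edge of $A$;
\item every edge of $F$ other than $e$ and $f$ has both halves in one class.
\end{enumerate}
If $F$ has a solution and $F'$ is a neutral matching edge-disjoint from $F$, then $F\cup F'$ has a solution, with $F'$ as a new class. We use this without further mention.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}}

The proofs rest on three lemmas, which are proved in Section 4. The first says that only $O(\Delta)$ edges have to be colored with care.

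\begin{LEM}\label{lem:extend}
There is a constant $K_0$ such that the following holds for large $n$. Let $G$ be $\Delta$-regular of order $n\le6\Delta$, and let $Z_0$ be a set of at most three vertices. Then there are an integer $K\in[1,K_0]$, a charging of $G$ of weight at most six, and a set $Y$ of at most $K\Delta$ edges with the following properties.
\begin{enumerate}[(a)]
\item Every plain cluster and every half of a signed cluster has at least $\Delta/2$ vertices.
\item $Y$ contains all non-neutral edges and all edges meeting $Z_0$.
\item Let $S_1,\dots,S_\Delta$ be vertex sets of size at most $1000K$ such that every $V(G)\setminus S_c$ is neutral and every vertex $u$ lies in exactly $d_Y(u)$ of the sets. Then $G-Y$ has an edge $\Delta$-coloring in which each color $c$ is missing exactly on $S_c$.
\end{enumerate}
\end{LEM}

The second turns a non-critical edge into a charged multigraph without small solutions.

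\begin{LEM}\label{lem:reduce}
Let $n$ be large, and let $G$ be a connected $\Delta$-regular Class 1 graph of order $n\le6\Delta$. Split a vertex $v$ with $|A|\le|B|$, and let $e$ be an edge of $G-v$ that is non-critical in $G^*$. Then there are a charged multigraph $\Gamma$ and a partition $\CC$ of $E(\Gamma)$ into a connected family of circuits with the following properties.
\begin{enumerate}[(a)]
\item $\Gamma$ is the disjoint union of a \emph{dummy} multigraph and a spanning subgraph of $G$. The latter contains $e$, $A$, and all edges of $G$ between different clusters.
\item The weight of $\Gamma$ is at most $n/(\Delta-4K_0)$.
\item No union of at most eight members of $\CC$ has a solution.
\item If all clusters are plain and at most six members of $\CC$ meet exactly two clusters, then every dummy edge lies inside a cluster, and every cluster contains an even number of vertices of $G$.
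\end{enumerate}
\end{LEM}

The third describes such multigraphs.

\begin{LEM}\label{lem:finite}
Let $\Gamma,v,A,e$ be as in Section 2.3. Let $\CC$ be a partition of $E(\Gamma)$ into a connected family of circuits such that no union of at most eight members has a solution. Suppose that $\Gamma$ has weight at most four, or has weight five and $|A|\ge2$.

Then all clusters are plain, and at most six members of $\CC$ meet exactly two clusters. Moreover, $V(\Gamma)$ is the disjoint union of sets $V_0,\dots,V_7,V_*$, where $V_*=\emptyset$ if $|A|=1$ and $v\in V_*$ otherwise, such that the following hold.
\begin{enumerate}[(a)]
\item The clusters are the sets $V_{2i}\cup V_{2i+1}$ for $i\in[0,3]$, and $V_*$ if it is nonempty. For each $i$, one of $V_{2i},V_{2i+1}$ is a single vertex.
\item For some $t$, the edges between different clusters are exactly these: $t$ edges from $V_{2i+1}$ to $V_{2i+2}$ for each $i$; the edge $e$ from $V_0$ to $V_4$; one edge from $V_1$ to $V_5$; one from $V_3$ to $V_7$; and either the edge of $A$, from $V_2$ to $V_6$, if $|A|=1$, or one edge from $V_*$ to each of $V_2,V_6$ if $|A|\ge2$.
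\end{enumerate}
\end{LEM}

We need two more facts about Wagner partitions, which hold for every order. Let $m=2\lfloor\Delta/2\rfloor+2$ be the least even integer greater than $\Delta$. Then $\Delta\ge2\lfloor n/10\rfloor$ is equivalent to $n<5m$, and $\Delta\ge2\lfloor n/8\rfloor$ is equivalent to $n<4m$.

\begin{LEM}\label{lem:wagner}
Let $G^*$ arise by a vertex-splitting from a $\Delta$-regular graph $G$ of order $n$, where $\Delta\ge4$. Suppose that there is a Wagner partition for $e$. Then
\begin{enumerate}[(a)]
\item $G^*-e$ has no edge $\Delta$-coloring;
\item $n\ge4m$, and $n\ge5m$ if the splitting is non-extreme.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) Suppose that there is such a coloring. An \emph{occurrence} of a color at a part is an edge of that color leaving the part, or a vertex of the part missing that color. The parts are odd, so every color occurs at every part. By (W1), (W2) and $d(a)+d(b)=\Delta+2$, each part has exactly $\Delta$ occurrences in total. Hence every color occurs exactly once at every part.

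Let $\alpha$ and $\beta$ be the colors missing at the ends of $e$ in $V_0$ and $V_4$. Let $\gamma$ and $\delta$ be the colors of the edges from $V_*$ to $V_2$ and $V_6$. Then $\gamma\ne\delta$. All other occurrences at $V_0,\dots,V_7$ come in pairs of equal color, so $\{\alpha,\beta\}=\{\gamma,\delta\}$. Suppose that $\alpha=\gamma$. Then $\alpha$ already occurs at $V_0$ and $V_2$, so it leaves $V_1$ on the edge to $V_5$. Likewise $\beta$ leaves $V_5$ on that same edge, a contradiction. If $\alpha=\delta$, the edge between $V_3$ and $V_7$ gives the same contradiction.

(b) A set of $j$ vertices of $G$ is left by at least $j(\Delta-j+1)$ edges. Hence each of $V_0,\dots,V_7$ has either one vertex or at least $\Delta$ vertices. The numbers of edges between consecutive parts alternate between two values with sum $\Delta-1\ge3$. So the eight parts form four pairs, each joined by at least two edges. As $G$ is simple, no such pair consists of two single vertices. Each pair therefore has at least $m$ vertices. If the splitting is non-extreme, then $a,b\in V_*$. Thus $V_*$ comes from a nonempty even set of $G$ that is left by only two edges, and this set has at least $m$ vertices.
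\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:structure}]
Take $C>4K_0$ so large that Lemma~\ref{lem:reduce} applies to all $n\ge C$. The hypothesis gives $C\le n\le6\Delta$. By Lemma~\ref{lem:wagner}(a), an edge with a Wagner partition is non-critical.

Conversely, let $e$ be non-critical, and assume $|A|\le|B|$. An edge $\Delta$-coloring of $G$ colors $G^*-ab$, and after deleting any edge of $A\cup B$ we can give its color to $ab$. So $e$ is an edge of $G-v$. Take $\Gamma$ and $\CC$ from Lemma~\ref{lem:reduce}. The weight of $\Gamma$ is at most five, and at most four if $\Delta\ge n/5+C$. Hence Lemma~\ref{lem:finite} applies.

By Lemma~\ref{lem:reduce}(a) and (d), the edges listed in Lemma~\ref{lem:finite}(b) are exactly the edges of $G$ between different clusters. Delete the dummy vertices from $V_0,\dots,V_7,V_*$. Each set $V_{2i}\cup V_{2i+1}$ is now even, and one of its two parts is a single vertex of $G$, so both parts are odd. Each of these parts has $t+1$ edges to other clusters. The single vertex therefore has $\Delta-t-1$ edges to the other part, and each part is left by exactly $\Delta$ edges.

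If $|A|\ge2$, then $V_*$ is even and contains $v$, and we replace $v$ by $a$ and $b$. If $|A|=1$, we identify $b$ with $v$ and put $V_*=\{a\}$. In both cases we obtain a Wagner partition for $e$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
For large $n$ we have $2\lfloor n/10\rfloor\ge n/6+C$. A non-critical edge would then give $n\ge5m$ by Theorem~\ref{thm:structure} and Lemma~\ref{lem:wagner}(b). This proves the first statement.

For the second, let $\Delta\ge4$. For every even $p\ge m$ there is a Hamiltonian $\Delta$-regular Class 1 graph of order $p$: take $\Delta$ suitable perfect matchings from the decomposition of $K_p$ into Hamilton cycles and one perfect matching. Call such a graph a \emph{block}.

In the Wagner graph, give the edges $01,23,45,67$ multiplicity $\Delta-2$. The resulting multigraph is $\Delta$-regular and edge $\Delta$-colorable. In the manner of Meredith~\cite{Mer}, replace each of the vertices $1,3,5,7$ by $J-u$, where $J$ is a block and $u\in V(J)$, attaching its $\Delta$ edges to the $\Delta$ neighbors of $u$. This gives a connected simple $\Delta$-regular graph $G_1$, which is Class 1 because the colors in each block can be permuted. Its order can be any even number that is at least $4m$. Subdividing the edge $26$ gives a graph $G_1^*$ with a Wagner partition for $e=04$.

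To \emph{insert} a block $J$ in an edge $xy$, delete $xy$ and an edge $x'y'$ of $J$, and add $xx'$ and $yy'$. The graph stays connected, simple, regular and Class 1. Insert a block $J$ in the edge $26$ of $G_1$. The order of the resulting graph $G_2$ can be any even number that is at least $5m$. Every splitting of a vertex of $J$ gives a graph $G_2^*$ with a Wagner partition for $e$, in which $V_*$ comes from $J$. By Lemma~\ref{lem:wagner}(a), $G_2^*$ is not $\Delta$-critical.
\end{proof}

In the same way, Theorem~\ref{thm:structure} and Lemma~\ref{lem:wagner}(b) give the bound $2\lfloor n/8\rfloor$ of~\cite{CFS} for all splittings, and $G_1^*$ shows that it is sharp. (Class 2 graphs of order $4m+1$ with no overfull subgraph already appear in~\cite{CFS}.)

Finally, let $\Delta\ge5$ be odd, take all blocks to be $K_{\Delta+1}$, and insert one more in the edge $e$ of $G_1$ or $G_2$. The orders become $5(\Delta+1)$ and $6(\Delta+1)$. After the splitting, the edges of the new block are non-critical, since $G_i^*-e$ is still a subgraph. These edges lie in triangles, whereas by (W2) an edge with a Wagner partition does not. So the fractions in Theorem~\ref{thm:structure} cannot be lowered.

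\section{Proof of Lemmas~\ref{lem:extend} to~\ref{lem:finite}}

\begin{proof}[\bf Proof of Lemma~\ref{lem:extend}]
Put $h=10^4$, $s=h^2$ and $\varepsilon=s^{-5}$, and let $R$ be a sufficiently large integer constant. Apply Lemma~\ref{lem:pieces} with $\rho(\kappa,\ell)=\min\{\varepsilon,\eta(\kappa/2,\ell)\}/1000$, where $\eta$ comes from Theorem~\ref{thm:palette}. Let $U$ be the set of vertices outside the pieces.

\medskip
\noindent{\bf Step 1: the charging and the set $Y$.}
Each $u\in U$ has at least $\Delta/7$ neighbors in some side. Fix such a side, and call the edges from $u$ to it the \emph{home edges} of $u$. Assign $u$ to that side if its piece is ordinary, and to the opposite side otherwise. From now on a side includes the vertices assigned to it, while the pieces stay unchanged.

An edge is \emph{outer} if it is neither in a piece nor a home edge. There are at most $2\rho n^2$ outer edges. The \emph{type} of an outer edge is the unordered pair of sides containing its ends. There are at most 21 types, so for some $j\in[0,21]$ no type has its number of edges in the interval $(R^j\Delta,R^{j+1}\Delta]$. Call a type \emph{dense} if it has more than $R^{j+1}\Delta$ edges. Let $Y_0$ consist of the outer edges of the other types.

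Let $Z_1$ consist of $Z_0$ and all vertices $u$ with $d_{Y_0}(u)\ge\varepsilon\Delta$. Let $Y$ consist of $Y_0$ and all edges meeting $Z_1$. Put $K=50R^j/\varepsilon$ and $K_0=50R^{21}/\varepsilon$. Then $|Z_1|\le3+42R^j/\varepsilon$ and $|Y|\le K\Delta$, and $d_Y(u)\le2\varepsilon\Delta$ for $u\notin Z_1$. For a dense type $\theta$, let $X_\theta$ be the set of its edges outside $Y$, and put $x_\theta=|X_\theta|/\Delta$. Since $x_\theta\ge R^{j+1}-K$, the choice of $R$ makes $x_\theta/K$ larger than any constant needed below.

Let $\Theta$ be the following multigraph on the sides, with loops allowed. It has one edge for each dense type, a loop for each ordinary piece, and an edge joining the sides of each bipartite piece. The clusters are the unions of the sides in the components of $\Theta$. A cluster is signed if its component is bipartite, and then the bipartition gives its halves. The weight is at most six, and (a) and (b) hold.

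Let $S_1,\dots,S_\Delta$ be as in (c). We say that $c$ is \emph{forbidden} at the vertices of $S_c$.

\medskip
\noindent{\bf Step 2: the number of edges of each color and type.}
Let $\partial$ be the incidence map of $\Theta$, from integer vectors on its edges to integer vectors on the sides, with loops counted twice. A vector lies in the image of $\partial$ exactly when its sum is even on each non-bipartite component, and its sums over the two classes agree on each bipartite component. Hence the image contains the vector $\mathbf w_c$ that counts, in each side, the vertices outside $S_c$.

Let $\mathbf x$ count the edges of $G-Y$ belonging to each edge of $\Theta$, where home edges are counted with their piece. Then $\partial\mathbf x=\sum_c\mathbf w_c$. The image of $\partial$ is a free abelian group, so $\partial$ has an additive right inverse $\psi$ on it. The vector $\mathbf x-\sum_c\psi(\mathbf w_c)$ lies in $\ker\partial$. Write it as $\sum_c\mathbf z_c$ with $\mathbf z_c\in\ker\partial$, by dividing its coordinates in a fixed basis of $\ker\partial$ as evenly as possible. Put $q_c=\psi(\mathbf w_c)+\mathbf z_c$.

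There are finitely many possibilities for $\Theta$, so any two of the vectors $q_c$ differ by $O(K)$, with an absolute implied constant. Thus, for every dense type $\theta$,
\begin{equation}\label{eq:quota}
\partial q_c=\mathbf w_c,\qquad \sum_cq_c(\theta)=|X_\theta|,\qquad |q_c(\theta)-x_\theta|\le\varepsilon x_\theta .
\end{equation}
We will give color $c$ to exactly $q_c(\theta)$ edges of $X_\theta$.

\medskip
\noindent{\bf Step 3: distributing the colors at $U$.}
Put $g=\Delta/s$. Divide the colors into $s$ \emph{groups} $I_{ij}$, $i,j\in[1,h]$, each of size $\lfloor g\rfloor$ or $\lceil g\rceil$. Every vertex $u$ independently picks a uniformly random pair $(i_u,j_u)$ and \emph{reserves} the groups in row $i_u$ or column $j_u$.

For $u\in U\setminus Z_1$, the \emph{$\theta$-star} at $u$ consists of the edges of $X_\theta$ from $u$ to $V(G)\setminus U$, listed in a fixed order. At most six stars at $u$ are nonempty. To a star with $d$ edges allot $k=\max\{0,\lfloor d/g\rfloor-1\}$ groups not reserved at $u$. Do this uniformly at random, with different stars at $u$ getting different groups, and independently for different $u$. This is possible since at most $6s/7$ groups are needed at $u$. The \emph{colors of the star} are the colors in its groups that are not forbidden at $u$. Set aside as many initial edges of the star as it has colors.

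Call the remaining edges of the sets $X_\theta$ \emph{loose}, and let $\Delta r_\theta$ be the number of loose edges of type $\theta$. Orient all edges in advance. An edge directed from $u$ to $u'$ has \emph{first choice} $I_{i_uj_{u'}}$ and \emph{second choice} $I_{i_{u'}j_u}$. These two groups are independent and uniformly distributed, and both are reserved at both ends.

We claim that with positive probability the following hold for all dense $\theta$.
\begin{enumerate}[(i)]
\item $r_\theta\ge x_\theta/(2s)$.
\item Each color belongs to $x_\theta-r_\theta\pm3\varepsilon x_\theta$ of the $\theta$-stars.
\item Each ordered pair of groups is the pair of choices of $\Delta r_\theta/s^2\pm2\varepsilon|X_\theta|$ loose edges of type $\theta$.
\item At each vertex, at most $30g/h$ loose edges have any given group as a choice.
\end{enumerate}

To verify this, first set aside exactly the first $\lfloor kg\rfloor$ edges of each star instead, so that the set of loose edges is not random. This changes at most $3\varepsilon\Delta$ edges in each star. In type $\theta$ it changes at most $1000K\Delta+(s+1)|X_\theta|/g\le\varepsilon|X_\theta|$ edges in all. A star with $d$ edges now keeps at least $d/s$ loose edges, which gives (i).

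The number of $\theta$-stars allotted a given group is a sum of independent indicators. It has mean $x_\theta-r_\theta\pm1.1\varepsilon x_\theta$ and variance at most $x_\theta$. A color is forbidden at no more than $1000K$ of these stars. The count in (iii) has variance at most $2\Delta|X_\theta|$, since disjoint edges behave independently. By Chebyshev's inequality, each of the boundedly many estimates needed for (ii) and (iii) fails with probability $O(1/(\varepsilon^2x_\theta))$. Finally, a vertex has at most $13g$ loose edges. Given its own pair, each of them has a given group as a choice with probability at most $2/h$, independently. So (iv) holds with probability $1-o(1)$ by Chernoff's bound. The stated error terms allow for the return to the actual loose edges. Fix an outcome satisfying (i)--(iv).

\medskip
\noindent{\bf Step 4: coloring the loose edges.}
The \emph{demand} of color $c$ in type $\theta$ is $q_c(\theta)$ minus the number of $\theta$-stars having color $c$. By~\eqref{eq:quota}, (i) and (ii), these demands sum to $\Delta r_\theta$, and each is $r_\theta\pm4\varepsilon x_\theta=(1\pm8\varepsilon s)r_\theta$.

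Send every loose edge to its first choice. By (iii), the number of $\theta$-edges in a group then differs from the total demand of the group by at most $3\varepsilon s|X_\theta|$. Each ordered pair of groups is the pair of choices of at least $|X_\theta|/(3s^3)>3\varepsilon s|X_\theta|$ such edges. So we can move edges to their second choices, directly from groups with a surplus to groups with a deficit, until every group has exactly its demand.

Consider one group. We color its edges type by type, in increasing order of $r_\theta$. Write $r=r_\theta$ for the current type. The group has at least $gr/2$ edges of this type, and all demands so far are at most $2r$. Call an edge \emph{bad} if its color is forbidden at one of its ends or appears on an adjacent edge. Assign colors to the current edges according to the demands, with as few bad edges as possible.

Suppose that a current edge $d$, of color $c$, is bad. By (iv), at most $61g/h$ colors of the group are present or forbidden at the ends of $d$. These colors appear on at most $122gr/h$ current edges. The color $c$ is present or forbidden at no more than $85r$ vertices, and these meet at most $2550gr/h$ edges of the group. Since $2672/h<1/2$, some current edge $d'$ is in neither collection. Exchanging the colors of $d$ and $d'$ makes both good and creates no bad edge, a contradiction.

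So all loose edges are properly colored and the demands are met. No loose edge at $u$ has a color of a star at $u$, because loose edges use reserved groups only.

\medskip
\noindent{\bf Step 5: completing the coloring.}
We color the set-aside edges of each star bijectively with the colors of that star. Then we color the home edges outside $Y$ at each $u\in U\setminus Z_1$ bijectively with the colors neither used nor forbidden at $u$. Each nonempty task matches at least $g/2$ edges with equally many colors. Throughout, a vertex outside $U\cup Z_1$ has at most $2\rho n$ used or forbidden colors. By~\eqref{eq:quota}, a color is used or forbidden at no more than $60\rho n$ vertices. So each edge can take more than half of the colors, and each color can be given to more than half of the edges. Hall's theorem completes each task in turn.

Only the edges of the graphs $H-Z_1$ remain, where $H$ is a piece. Let $\mathcal P(u)$ consist of the colors neither used nor forbidden at $u$. Conditions (b) and (c) of Theorem~\ref{thm:palette} follow from the bounds just given. Condition (a) holds with $\kappa/2$, as $|Z_1|$ is bounded. Condition (d) follows from $\partial q_c=\mathbf w_c$: exactly $q_c(\theta)$ edges of each dense type have color $c$, and every home edge lies within an ordinary side or joins the two sides of a piece. Theorem~\ref{thm:palette} now completes the coloring.
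\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:reduce}]
Apply Lemma~\ref{lem:extend}, with $Z_0$ consisting of $v$ and the ends of $e$. Every plain cluster, and every half of a signed cluster, contains a vertex $u$ with $d_Y(u)\le4K$. The neighbors of $u$ in $G-Y$ lie in the same plain cluster, or in the opposite half. So the weight is at most $n/(\Delta-4K_0)$. The weight will not change below, and this gives (b).

\medskip
\noindent{\bf Step 1: spreading $Y$ over the colors.}
Call an edge $\Delta$-coloring of $Y$, with classes $Y_c$, \emph{feasible} if every $V(G)\setminus V(Y_c)$ is neutral. An edge $\Delta$-coloring of $G$ restricts to a feasible coloring. Choose a feasible coloring that minimizes $\sum_c|Y_c|^2$. We claim that $|Y_c|\le20K$ for all $c$.

Suppose that $|Y_c|>20K$, and take $c'$ with $|Y_{c'}|\le K$. Let $F$ consist of the edges of $Y_c$ that avoid $V(Y_{c'})$. Then $|Y_c\setminus F|\le2K$ and $|F|>18K$. Since $Y_c$ and $Y_{c'}$ have equal charge, all but at most $6K$ half-edges of $F$ can be paired into passages. This arranges $F$ into closed trails and at most $3K$ open trails. Hence some trail is closed or has at least seven edges. There are at most six different vertex charges, so by~\eqref{eq:segment}, $F$ has a nonempty neutral subset with at most six edges. Recoloring it with $c'$ keeps the coloring feasible and decreases the sum, a contradiction.

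By Lemma~\ref{lem:extend}(c), the chosen coloring extends to $G$. Fix such an extension.

\medskip
\noindent{\bf Step 2: constructing $\Gamma$.}
At least $\Delta/2$ colors $\lambda$ appear on $B$. Each set $V(Y_\lambda)$ has at most $40K$ vertices. It contains the neighbor of $v$ in color $\lambda$, so no set arises from more than $40K$ colors. By the sunflower lemma~\cite{ER}, for large $n$ we can find any prescribed constant number of these colors whose sets $V(Y_\lambda)$ pairwise intersect in one set $Z$. Note that $Z_0\subseteq Z$. Call $V(Y_\lambda)\setminus Z$ the \emph{petal} of $\lambda$.

Discard the at most $|Z|^2$ colors that appear on edges inside $Z$. By the pigeonhole principle, we can keep a set $\Lambda$ of $2500K$ colors whose matchings $Y_\lambda$ are indexed by a common set of \emph{slots}, in the following sense.
\begin{itemize}
\item Each $u\in Z$ is a slot. Its edge in $Y_\lambda$ joins $u$ to a petal vertex whose charge does not depend on $\lambda$.
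\item Every other slot is \emph{free}. Its edge in $Y_\lambda$ joins two petal vertices whose charges do not depend on $\lambda$.
\end{itemize}

Give each $u\in Z$ the new charge that makes the edges of its slot neutral, moving $u$ to another cluster if necessary. For each free slot create two dummy vertices, with charges opposite to those of the ends of its edges. Join them by $\Delta$ parallel dummy edges, one of each color.

Let $Y^+$ consist of $Y$ and all edges meeting $Z$. Let $\Gamma$ consist of $V(G)$, $Y^+$ and the dummy multigraph, with the new charges. Edges outside $Y^+$ are still neutral, so (a) holds.

Let $Y_c^+$ and $\Gamma_c$ denote the edges of color $c$ in $Y^+$ and in $\Gamma$. Then $|Y_c^+|\le60K$ and $|\Gamma_c|\le80K$. Every $Y_c^+$ has the same charge as $V(G)$, so all the matchings $\Gamma_c$ have equal charge. For $\lambda\in\Lambda$ we have $Y_\lambda^+=Y_\lambda$, and $\Gamma_\lambda$ splits into neutral sets, one for each slot: a single edge for a slot in $Z$, and an edge together with its dummy edge for a free slot. Hence every $\Gamma_c$ is neutral.

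Form $\CC$ by splitting each $\Gamma_c$ into circuits, refining the sets just described when $c\in\Lambda$. Since $G$ is connected and meets every cluster, $\CC$ is connected.

Suppose that all clusters are plain. A free slot whose edges join different clusters gives $|\Lambda|>6$ circuits that meet exactly two clusters. If there is no such slot, then no dummy edge joins different clusters. Neither does any edge of the perfect matching of $G$ with a color $\lambda\in\Lambda$. This proves (d).

\medskip
\noindent{\bf Step 3: turning a solution into a coloring.}
Suppose that (c) fails. Then $\bigcup_{c\in\Sigma}\Gamma_c$ has a solution, for some set $\Sigma$ of at most eight colors. Let $f\in A$ be as in (S1). The solution has at most $1280K$ classes and involves at most $960K$ vertices of $G$. So we can choose distinct colors $\lambda_J\in\Lambda$, one for each class $J$, whose petals avoid all these vertices. In particular $\lambda_J\notin\Sigma$.

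A class \emph{uses} a slot $u\in Z$ if it has a half-edge at $u$. It uses a free slot if it contains a dummy edge of that slot. Every slot is used by exactly $|\Sigma|$ classes. We recolor the half-edges of $Y^+$ as follows. For each class $J$, give color $\lambda_J$ to the non-dummy half-edges in $J$, and uncolor the edges of $Y_{\lambda_J}$ whose slots $J$ uses. Each slot now has $|\Sigma|$ uncolored edges. Give these the colors of $\Sigma$, one each.

Because the petals are disjoint, each new color class is proper. Each covers $Z$. Each also has the charge of $V(G)$. For $c\in\Sigma$, this is because it has one edge from each slot. For $\lambda_J$, it is because $J$ is neutral, so the half-edges gained have the same charge as the edges lost. Thus the vertices not covered by a given color form a neutral set. This set avoids $Z$, so it is neutral for the original charges too.

Discard the colors on $Y^+\setminus Y$. Each of these edges has a single color and is neutral for the original charges. So Lemma~\ref{lem:extend}(c) applies, with $S_c$ the set of vertices having a half-edge of $Y$ of color $c$; note that $|S_c|\le1000K$. We obtain a coloring of the half-edges of $G$ in which every vertex sees each color once, and only $e$ and $f$ have halves of different colors.

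Let $\alpha$ be the color of the half of $f$ at $v$, and let $\beta$ be the color of its other half. The edge of color $\beta$ at $v$ lies in $B$, by (S1) and the choice of $\Lambda$. Now split $v$, delete $e$, and give color $\beta$ to $f$ and color $\alpha$ to $ab$. This is an edge $\Delta$-coloring of $G^*-e$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:finite}]
A \emph{chain} is a sequence $C_0,\dots,C_r$ of edge-disjoint circuits such that $e\in C_0$, the circuit $C_r$ is the only one containing an edge of $A$, and two of the circuits are adjacent exactly when they are consecutive. A chain contains just one edge $f$ of $A$. Each cluster meets at most two of its circuits, and so $r\le5$. Taking a shortest path shows that every connected family of edge-disjoint circuits covering $e$ and an edge of $A$ contains a chain.

A cluster $N$ that meets $C_i$ and $C_{i+1}$ \emph{contributes} $\min\{p(C_i,N),p(C_{i+1},N)\}$. Other clusters contribute 0. The \emph{width} of the chain is the sum of the contributions. In Steps 1 and 2 we consider any chain whose union has no solution.

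\medskip
\noindent{\bf Step 1: the cubic multigraph of a chain.}
We have $r\ge1$, since otherwise cutting the closed trail $C_0$ at the midpoints of $e$ and $f$ gives a solution. Color the circuits alternately red and blue.

In a cluster that contributes $j\ge1$, form $2j$ disjoint \emph{joints}. A joint is a pair of a red and a blue half-edge of equal charge. We use all half-edges there of a circuit with $j$ passages, and we put two half-edges in the same joint whenever they are at the same vertex. Pair joints of opposite charge by $j$ new edges. In every cluster, the half-edges outside joints belong to one circuit, and we divide them into passages. Call the new edges and these leftover passages \emph{sites}. The number of sites in a cluster is at most its weight, so there are at most five sites.

Each circuit forms a single closed trail through its sites. Let $Q$ be the multigraph on the joints whose edges are the new edges and the segments of these trails between joints. Then $Q$ is connected and cubic. Its red, blue and new edges form an edge 3-coloring, so it is bridgeless. Subdivide $Q$ at the midpoints of $e$ and $f$ by vertices $w$ and $z$, and add the edge $wz$. The resulting cubic multigraph $W$ is connected and bridgeless, and its order is two more than twice the width. Let $M$ be its perfect matching formed by $wz$ and the new edges.

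Every edge of $W-M$ stands for a set of half-edges of $\Gamma$. For any perfect matching of $W$, its edges outside $M$ stand for a proper neutral set. Hence we get a solution whenever some perfect matchings of $W$ cover each edge of $W-M$ exactly once. In particular $W$ has no edge 3-coloring, however the joints and new edges were chosen. By Lemma~\ref{lem:cubic},
\begin{equation}\label{eq:width}
\text{every chain of width at most three has a solution,}
\end{equation}
and $W$ is the Petersen graph $P$, possibly with one triangle or digon added.

\medskip
\noindent{\bf Step 2: the shape of the chain.}
Neither $w$ nor $z$ lies in a digon, as $Q$ has no loops. They have no common neighbor either. Otherwise the two subdivided edges lie on a 2-colored cycle of $Q$, and exchanging the colors on one arc from $w$ to $z$ leads to an edge 3-coloring of $W$.

Suppose that $W$ has a triangle $t_1t_2t_3$ whose three outgoing edges $t_is_i$ all lie in $M$. The other vertices form a hexagon $h_1\cdots h_6$, where $s_i$ is adjacent to $h_i$ and $h_{i+3}$. We may assume $h_1h_2,h_3h_4,h_5h_6\in M$. The four $M$-alternating cycles
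\[
h_1h_2h_3h_4h_5h_6,\qquad h_1h_2s_2t_2t_1s_1,\qquad h_3h_4s_1t_1t_3s_3,\qquad h_5h_6s_3t_3t_2s_2
\]
cover each edge of $W-M$ once. Switching $M$ along each of them gives a solution, a contradiction.

Also, no edge of a digon lies in $M$. Otherwise its other edge would be a whole circuit $C_i$ with $0<i<r$ that passes through only one new edge, although $C_i$ is adjacent to two other circuits. So one of the following holds.
\begin{itemize}
\item $W=P$. There is at most one leftover passage. If there is one, we call it the \emph{extra} site.
\item $W$ has a triangle $t_1t_2t_3$ with $t_1t_2\in M$. The extra site is $t_1t_2$. We continue the outside edge at $t_1$ along $t_2t_3$, and the outside edge at $t_2$ along $t_1t_3$.
\item $W$ has a digon on $u,u'$, with outgoing edges $yu,u'y'\in M$. The extra site is $yu$. We continue the two other edges at $y$ along the two edges of the digon.
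\end{itemize}
In each case $M$ induces a perfect matching $M_0$ of $P$ containing $wz$. Each of the ten edges of $P-M_0$ corresponds to a trail of half-edges of $\Gamma$, which we call a \emph{strand}. An extra site lies on one strand, or on two strands with a common end in $P$. By the symmetry of $P$, we may label its other vertices $0,\dots,7$ so that $M_0=\{wz,01,23,45,67\}$ and the strands are
\[
w0,\quad w4,\quad z2,\quad z6,\quad 15,\quad 37,\quad 12,\quad 34,\quad 56,\quad 70.
\]

For $i\in[0,3]$, let $N_i$ be the cluster of the site joining $2i$ and $2i+1$. These four clusters are distinct. Indeed, a cluster containing two of these sites is signed, and its four joints can be paired in a second way. This replaces $P$ by a bridgeless cubic multigraph with the same two 5-cycles $P-M_0$, three edges of $M_0$, and two different edges. It is not a Petersen graph, because under girth five, three matching edges between two 5-cycles determine the other two. So the new $W$ has an edge 3-coloring, a contradiction.

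Consider the following unions of strands:
\begin{gather*}
F_1=\{w0,w4,15\},\qquad F_2=\{z2,z6,37\},\qquad F_3=\{12,34,56,70\},\\
F_4=\{w0,w4,12,37,56\},\qquad F_5=\{z2,z6,34,15,70\}.
\end{gather*}
Both $F_1,F_2,F_3$ and $F_4,F_5$ partition the edges of the chain. Each $F_i$ is a closed trail. It is a matching unless it passes through the extra site twice, which happens only in the triangle case with $t_3\in\{w,z\}$. In that case it splits into two neutral matchings, the segment $t_1t_3t_2$ and the rest. So each $F_i$ splits into a connected family of circuits, each having at most two half-edges at any site.

Suppose now that the weight is at most four. Then there are four plain clusters and no extra site. The chain has eight edges, which we name $e=04$, $f=26$, $15$, $37$, $12$, $34$, $56$, $70$. We speak of the $i$-end and the $j$-end of the edge $ij$. For each $i\in[0,3]$:
\begin{enumerate}[(T1)]
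\item no $2i$-end is the same vertex as a $(2i+1)$-end;
\item the two $2i$-ends coincide, or the two $(2i+1)$-ends coincide.
\end{enumerate}
Here (T1) holds by the choice of the joints. If (T2) failed, we could form the two joints in $N_i$ in the other way. This would merge the two 5-cycles of $W-M$ into a Hamilton cycle, and so give an edge 3-coloring.

\medskip
\noindent{\bf Step 3: a second edge of $A$.}
Fix a chain in $\CC$, and call its union the \emph{core}. It has at most six circuits. So the union of the core with at most two further members of $\CC$ has no solution. We apply Step 2 to the core.

\begin{CLA}\label{cla:second}
If $D\in\CC$ contains an edge of $A\setminus\{f\}$, then $D$ meets no cluster that is met by $F_1\cup F_4$.
\end{CLA}

Suppose that $D$ meets a cluster met by $F_1$. Then $D$ and the circuits of $F_1$ contain a chain. The contribution of each cluster is at most the number of sites of $F_1$ in it, and $F_1$ has at most three sites. By~\eqref{eq:width} this chain has a solution. It extends to the union of $D$ and the core, a contradiction.

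In particular $D$ avoids $N_0$ and $N_2$. Suppose that $D$ meets a cluster met by $F_4$, and take a chain among $D$ and the circuits of $F_4$. Again each cluster contributes at most its number of sites. But $N_0$ contributes 0 if it has one site. If it has two, it contributes at most 1, since $F_4$ has at most three passages there. The same holds for $N_2$. So the width is at most $5-2=3$, and we reach the same contradiction. This proves the claim.

\smallskip
Assume that $|A|\ge2$, and let $f'\in A\setminus\{f\}$. Since $F_4$ meets $N_0,\dots,N_3$, the circuit of $f'$ lies in a fifth cluster $V_*$. Thus all five clusters are plain, $v\in V_*$, and this circuit is $\{f'\}$. The half of $f$ at $v$ belongs to the extra site, which therefore lies on $z2$ or $z6$. The other strands adjacent to these are $12$ and $56$, which avoid $V_*$ by Claim~\ref{cla:second}. So only $z2$ and $z6$ can meet $V_*$. The core has exactly two edges leaving $V_*$, one to $N_1$ and one to $N_3$.

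No member $D$ of $\CC$ outside the core meets both $V_*$ and another cluster. Such a $D$ would contain no edge of $A$, by Claim~\ref{cla:second}. If $D$ meets $N_0\cup N_2$, then $F_1,D,\{f'\}$ is a chain of width at most three. Otherwise $F_4,D,\{f'\}$ is such a chain. Both contradict~\eqref{eq:width}.

Now delete $V_*$, and replace the strands $z2$ and $z6$ by the two halves of a single edge. Call this edge $f$, and take $A=\{f\}$. A solution in the new multigraph gives one in the old multigraph when the two strands are put back.

If $|A|=1$ from the start, the weight is at most four by hypothesis. So in both cases it remains to treat four plain clusters, with $A=\{f\}$ and a core of eight edges satisfying (T1). The definition of a solution is now symmetric in $e$ and $f$, so we may use the relabeling $i\mapsto i+2$. Write $e_0,e_4$ and $f_2,f_6$ for the halves of $e$ and $f$.

\medskip
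\noindent{\bf Step 4: four plain clusters.}
First, no member of $\CC$ outside the core meets exactly the clusters $N_0,N_2$, or exactly $N_1,N_3$. By symmetry, consider such a circuit $\{d,d'\}$ between $N_0$ and $N_2$. By (T1), we can name its edges so that $d$ avoids the 0-end of $e$ and $d'$ avoids the 1-end of $12$. Again by (T1), either $d$ avoids the 4-end of $34$ and $d'$ avoids the 5-end of $56$, or this holds with $d$ and $d'$ exchanged. In these two cases, respectively,
\begin{align*}
&\{e_4,15,70,f_6\},\quad\{e_0,d,34,f_2\},\quad\{12,37,56,d'\};\\
&\{e_4,15,70,f_6\},\quad\{e_0,d,56,37,f_2\},\quad\{12,34,d'\}
\end{align*}
is a solution, a contradiction.

Let $\DD$ consist of $F_3$ and all members of $\CC$ outside the core that meet more than one cluster. By what we have just shown, $F_1,D,F_2$ is a chain for every $D\in\DD$, and it has no solution. For a cluster $N$, let $p_N$ be the end of $e$ or $f$ in $N$, and let $q_N$ be the end of $15$ or $37$ in $N$. Apply Step 2 to the chain $F_1,D,F_2$. In the labeling of that chain, $D=\{12,34,56,70\}$. Direct these edges from $j$ to $j+1$. Then $D$ runs through the clusters in the cyclic order $N_0,N_1,N_2,N_3$ or its reverse. By (T1), it never enters $N$ at $q_N$ and never leaves $N$ at $p_N$. By (T2), it enters at $p_N$ or leaves at $q_N$.

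\begin{CLA}\label{cla:common}
For each cluster $N$, either all members of $\DD$ enter at $p_N$, or all leave at $q_N$.
\end{CLA}

Otherwise some $D\in\DD$ avoids $q_N$ and another $D'\in\DD$ avoids $p_N$. Use the labeling of the chain $F_1,D,F_2$, shifted so that $N=N_0$. The sets $\{12,34,15\}$ and $\{e_4,56,37,f_2\}$ are neutral and proper, the first because $D$ avoids $q_N$. What remains of this chain is $\{e_0,f_6\}$ and $\{70\}$. Both of these meet $N_0$ at $p_N$, and they meet $N_3$ at different vertices. Split $D'$ into its edge between $N_0$ and $N_3$ and its other three edges. Add one part to $\{e_0,f_6\}$ and the other to $\{70\}$, in such a way that neither set repeats a vertex of $N_3$. No vertex of $N_0$ is repeated, since $D'$ avoids $p_N$. The four sets form a solution. This contradiction proves the claim.

\smallskip
All members of $\DD$ run in the same direction. Suppose that $D$ and $D'$ do not. They have two edges between any two consecutive clusters. At each of these clusters, one of the two edges enters and the other leaves, so by Claim~\ref{cla:common} the two edges are disjoint. Hence $D\cup D'$ splits into four circuits with two edges each. Any of them forms a chain of width two with $F_1$ and $F_2$, contrary to~\eqref{eq:width}.

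Number the clusters along the common direction, keeping $e$ between $N_0$ and $N_2$. If all members of $\DD$ enter $N=N_i$ at $p_N$, put $V_{2i}=\{p_N\}$ and $V_{2i+1}=N\setminus\{p_N\}$. Otherwise put $V_{2i+1}=\{q_N\}$ and $V_{2i}=N\setminus\{q_N\}$. Restore $V_*$ if it was deleted. Then (a) and (b) hold with $t=|\DD|$. Every member of $\CC$ outside the core meets one cluster or four, so at most six members meet exactly two.
\end{proof}

\end{document}
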